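\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ss}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\hol}{{\rm Hol}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\tg}{\mathsf t}

\begin{document}

\title{On the stability of compact foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Hausdorff foliation of a closed manifold is stable if every nearby foliation has a compact leaf. We show that this happens whenever each infinitesimal deformation vanishes on some leaf, and that the converse holds when the leaves have first Betti number one. This solves the stability problem for Hausdorff foliations by circles, or by Klein bottles, in every codimension.
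\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\F$ be a smooth foliation of a closed connected manifold $M$, with normal bundle $\nu$. We assume that $\F$ is {\bf compact Hausdorff}, which amounts to asking that each leaf be compact with finite holonomy \cite{e1}. Following Fukui \cite{f1}, we call $\F$ {\bf $C^r$-stable} if every foliation sufficiently $C^r$-close to $\F$ has at least one compact leaf. The {\bf stability problem}, which goes back to Seifert \cite{se}, is to decide which $\F$ have this property.

\smallskip

The {\bf infinitesimal deformations} of $\F$ are the classes in $H^1(\F,\nu)$, the leafwise cohomology with coefficients in the Bott connection \cite{h}. Such a class {\bf vanishes on a leaf} $L$ if its image in $H^1(L,\nu)$ is zero. In these terms we solve the stability problem for leaves with first Betti number one, with no restriction on dimension, codimension, holonomy or orientability.

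\begin{theorem}\label{thm:main}
Let $\F$ be a compact Hausdorff foliation of a closed connected manifold, all of whose leaves have first Betti number one. The following are equivalent:
\begin{enumerate}
\item[(i)] $\F$ is $C^1$-stable;
\item[(ii)] $\F$ is $C^\infty$-stable;
\item[(iii)] every class in $H^1(\F,\nu)$ vanishes on some leaf.
\end{enumerate}
Moreover, (iii) implies (i) with no hypothesis on the Betti numbers of the leaves.
\end{theorem}

Condition (iii) says that a certain bundle over the leaf space has no nowhere vanishing section, and in the main cases it reduces to computing Euler characteristics. For instance, we can tell exactly which periodic flows are limits of aperiodic ones.

\begin{corollary}\label{cor:flows}
Let $Z$ generate an effective circle action without fixed points on a closed connected manifold $M$. If $\chi(C/\Ss^1)=0$ for every $k\geq1$ and every component $C$ of the fixed set of $\Z_k$, then $Z$ is a $C^\infty$-limit of vector fields without periodic orbits. Otherwise, every vector field $C^1$-close to $Z$ has a periodic orbit.
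\end{corollary}

The proof of Theorem \ref{thm:main} has two halves. First, we attach to each nearby foliation a section of the bundle just mentioned, whose zeros produce compact leaves. For this we apply {\bf Kuranishi's method} \cite{ku} on the source fibers of the {\bf holonomy groupoid}, and we detect the compact leaves by an $L^2$ version of {\bf Thurston's stability argument} \cite{t}. Second, we integrate a nowhere vanishing section to a deformation of $\F$, and we rule out its compact leaves, however large, by a genericity argument.

\smallskip

Earlier results are of three kinds. Some concern a single leaf $L$: stability holds if $H^1(L)=0$, by Langevin--Rosenberg \cite{lr1}, in the case of fibrations, and if $H^1(L,\nu)=0$, by Stowe \cite{st}. Others concern fibrations whose base has non-zero Euler characteristic. Oriented circle bundles of this type are even $C^0$-stable, by Seifert \cite{se} and Fuller \cite{fu}. After work of Langevin--Rosenberg \cite{lr2}, Bonatti--Haefliger \cite{bh} proved $C^1$-stability for any fiber with first Betti number one, which is the closest result to ours. For compact Hausdorff foliations, each of these hypotheses implies (iii). Finally, foliations with holonomy were studied in low dimensions by Fukui, who treated circles in $3$-manifolds \cite{f2} and Klein bottles in $4$- and $5$-manifolds \cite{f3,f4}; see \cite{f1,fm} for other surfaces. To our knowledge no necessary and sufficient condition was available in general codimension, even for circles.

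We do not solve the stability problem for larger Betti numbers. There (iii) is sufficient but not necessary, and the problem includes Rosenberg's question on commuting diffeomorphisms, answered on the $2$-sphere by Bonatti \cite{b}. Examples \ref{ex:torus} and \ref{ex:reversible} show what goes wrong when our hypothesis on the leaves is relaxed.

\section{Some background}

Manifolds and foliations are $C^\infty$, cohomology has real coefficients unless stated otherwise, and $q\geq1$ is the codimension of $\F$. We use the $C^r$-topology defined by foliation charts (cf.\ \cite{e2}). Thus a basic neighborhood of $\F$ is given by a number $\eta>0$ and finitely many compact foliation boxes, with interiors $U_i$ covering $M$ and with submersions $p_i$ to $\R^q$ defining $\F$. It consists of the foliations defined on each box by a submersion $p_i'$ that is $\eta$-close to $p_i$ in the $C^r$-norm. If tangent distributions converge in $C^r$, then the foliations converge in this topology.

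\smallskip

By Reeb stability \cite{e1}, each leaf has a saturated neighborhood of the form $(L_0\times T)/H$. Here $T\subset\R^q$ is a ball centered at the origin, $H\subset O(q)$ is a finite group acting freely on a closed connected manifold $L_0$, and the leaves are the images of the slices $L_0\times v$. We call these neighborhoods {\bf charts}. The {\bf generic leaf} $L_0$ is the same for all of them. The leaf space $B=M/\F$ is a compact orbifold with local models $T/H$, and radial functions on $T$ provide {\bf basic} partitions of unity, that is, constant on the leaves.

A {\bf stratum} of $B$ is a connected component of the set of leaves whose holonomy group has a given order. The stratum through the center of a chart meets it in $T^H$. Hence there are finitely many strata, each is a manifold, and its frontier consists of leaves with larger holonomy.

\begin{proposition}(cf.\ \cite[\S2]{dhf})\label{prop:groupoid}
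The holonomy groupoid $\hol(\F)\toto M$ is a compact Hausdorff Lie groupoid, and its source map is a locally trivial fibration with fiber $L_0$.
\end{proposition}

We write $G_x$ for the source fiber at $x$. The target map $\tg$ exhibits it as the holonomy cover of the leaf through $x$. The spaces $\HH_x=H^1(G_x)$ form a flat vector bundle $\HH\to M$, containing a lattice of integral classes. An arrow $h:x\to y$ gives a diffeomorphism $G_y\to G_x$, $g\mapsto gh$, and a linear map $\nu_x\to\nu_y$, $v\mapsto h\cdot v$. So $\hol(\F)$ acts on $\HH$ and on $\nu$.

The invariant sections of $\nu$ are the {\bf vector fields on $B$}. They lift to vector fields on $M$ whose flows preserve $\F$, and the induced flows on $B$ preserve the strata. The invariant sections of $\HH\otimes\nu$ are given in a chart by the $H$-equivariant maps $T\to H^1(L_0)\otimes\R^q$.

\begin{lemma}\label{lem:sections}
Condition (iii) of Theorem \ref{thm:main} fails if and only if $\HH\otimes\nu$ has a nowhere vanishing continuous invariant section. In that case it has a smooth one.
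\end{lemma}

\begin{proof}
In a chart, a leafwise closed $\nu$-valued $1$-form lifts to a closed $\R^q$-valued form on each slice $L_0\times v$. Its classes define a smooth invariant section of $\HH\otimes\nu$. For the leaf $L=L_0/H_v$ we have $H^1(L,\nu)=(H^1(L_0)\otimes\R^q)^{H_v}$, so the section vanishes along $L$ exactly when the class of the form vanishes on $L$.

Every smooth invariant section arises in this way: represent it in each chart by harmonic forms for an $H$-invariant metric on $L_0$, and glue with a basic partition of unity. Lastly, a continuous invariant section is a uniform limit of smooth ones, as we can approximate it in each chart, average over $H$, and glue.
\end{proof}

We also need some standard Hodge theory on a closed connected Riemannian manifold $N$. Given a $1$-form $\alpha$, let $K\alpha$ be the function of mean zero such that $\d K\alpha$ is the exact part of $\alpha$. The operator $K$ is bounded from $W^{k,p}$ to $W^{k+1,p}$ for $k\geq0$ and $1<p<\infty$. By Sobolev embedding and the spectral gap of the Laplacian, there is a constant $C$ such that
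\begin{equation}\label{eq:hodge}
\|K\alpha\|_\infty\leq C\|\alpha\|_\infty,
\qquad
\|\omega\|_{L^2}\leq C\|\d\omega\|_{L^2}
\end{equation}
for all continuous $1$-forms $\alpha$ and all smooth coexact $1$-forms $\omega$. The same holds for forms with values in a Euclidean space. If the metric varies in a smooth family, then $K$ and the harmonic projection vary continuously in operator norm, and $C$ can be chosen locally uniformly.

\section{Proof of the main theorem}

We start with the implication from (iii) to (i), so for now the Betti numbers are arbitrary. Fix a Riemannian metric on $M$ and give each $G_x$ the metric pulled back from the leaf. Then the maps $g\mapsto gh$ are isometries and, by Proposition \ref{prop:groupoid}, one constant $C$ works in \eqref{eq:hodge} for all the $G_x$. Fix also an invariant inner product on $\nu$, obtained by gluing those of the charts, and write $\nu_x(r)$ for the open ball of radius $r$. Our first step is to write a nearby foliation as a small nonlinear connection over each source fiber.

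\begin{lemma}\label{lem:normal}
Let $\delta>0$. For every sufficiently small $r>0$ there is a $C^1$-neighborhood of $\F$ in which each foliation $\F'$ admits local diffeomorphisms $e'_x:G_x\times\nu_x(r)\to M$, depending smoothly on $x\in M$, such that:
\begin{enumerate}
\item[(a)] $e'_y(g,h\cdot v)=e'_x(gh,v)$ for every arrow $h:x\to y$;
\item[(b)] the pullback of $\F'$ by $e'_x$ is given by an equation $\d v=A_x(g,v)$, where $A_x(\cdot,v)$ is a $\nu_x$-valued $1$-form on $G_x$, and
$$|A_x|\leq\delta r,\qquad |\partial_vA_x|\leq\delta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\nu$ with the orthogonal complement of the leaves, and set $e_x(g,v)=\exp_{\tg(g)}(g\cdot v)$. By compactness, for small $r$ all these maps are local diffeomorphisms on $G_x\times\nu_x(2r)$, and they pull $\F$ back to equations $\d v=A^0_x(g,v)$. The zero section is a leaf and $v\mapsto g\cdot v$ is the linear holonomy, so both $A^0_x$ and $\partial_vA^0_x$ vanish at $v=0$. Thus for small $r$ the forms $A^0_x$ satisfy the estimates in (b) with $\delta/2$ in place of $\delta$.

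Now let $\F'$ be defined by submersions $p_i'$ that are $C^1$-close to the $p_i$. Its tangent distribution is only $C^0$-close to that of $\F$, so we need to correct $e_x$. Take a partition of unity $\lambda_i$ with compact supports in the $U_i$. For $z$ in the support of $\lambda_i$, put $P_{i,z}=p_i\circ\exp_z$ and $P'_{i,z}=p'_i\circ\exp_z$. Reducing $r$, we may assume that $P_{i,z}$ embeds $\nu_z(4r)$ into $\R^q$. If $\F'$ is close enough to $\F$, then
$$\kappa_z=\sum_i\lambda_i(z)\,P_{i,z}^{-1}\circ P'_{i,z}:\ \nu_z(2r)\to\nu_z$$
is defined and $C^1$-close to the inclusion, uniformly in $z$. So it has an inverse on $\nu_z(r)$. We set
$$e'_x(g,v)=\exp_z\big(\kappa_z^{-1}(g\cdot v)\big),\qquad z=\tg(g).$$
This is the composition of a fiberwise open embedding with $e_x$, hence a local diffeomorphism, and it satisfies (a).

To check (b), cover $M$ by finitely many small open sets near which we can write $p_i=\gamma_{ij}\circ p_j$ and $p'_i=\gamma'_{ij}\circ p'_j$, for one index $j$ and all the relevant $i$. These sets can be chosen before $r$, and $\gamma'_{ij}$ is $C^1$-close to $\gamma_{ij}$. For $z=\tg(g)$ in one of them, the pulled back leaves $p'_j\circ e'_x=c$ are the graphs of
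$$v(g,c)=g^{-1}\cdot\sum_i\lambda_i(z)\,P_{i,z}^{-1}\big(\gamma'_{ij}(c)\big).$$
In this formula $\F'$ enters only through $\gamma'_{ij}(c)$, which does not depend on $g$. Therefore $v$, $\partial_gv$, $\partial_cv$ and $\partial_c\partial_gv$ are uniformly close to their values for $\F'=\F$. Since $A_x(g,v(g,c))=\partial_gv(g,c)$, it follows that $A_x$ and $\partial_vA_x$ tend uniformly to $A^0_x$ and $\partial_vA^0_x$ as $\F'$ tends to $\F$.
\end{proof}

The next proposition reduces the search for compact leaves to a problem on the leaf space. For flows, reductions of this kind are a classical part of averaging theory, see \cite{mo}.

\begin{proposition}\label{prop:section}
For every foliation $\F'$ sufficiently $C^1$-close to $\F$ there is a continuous invariant section $\xi$ of $\HH\otimes\nu$ such that, if $\xi$ has a zero, then $\F'$ has a compact leaf.
\end{proposition}

\begin{proof}
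Apply Lemma \ref{lem:normal} with $\delta=1/(2qC)$. For each $x\in M$ consider the equation
\begin{equation}\label{eq:kuranishi}
u=K\big(A_x(\cdot,u)\big)
\end{equation}
for a continuous map $u:G_x\to\nu_x$ with $\|u\|_\infty\leq r/2$. By \eqref{eq:hodge}, the right hand side has norm at most $C\delta r\leq r/2$, and it is Lipschitz in $u$ with constant $C\delta\leq1/2$. So there is a unique solution $u_x$. It lies in $W^{1,p}$ for any $p>\dim L_0$. If it lies in $W^{k,p}$ then so does $A_x(\cdot,u_x)$, and hence $u_x$ lies in $W^{k+1,p}$. Thus $u_x$ is smooth. By \eqref{eq:kuranishi}, the form
$$\omega_x=A_x(\cdot,u_x)-\d u_x$$
has no exact part. We define $\xi(x)\in H^1(G_x)\otimes\nu_x$ as the class of its harmonic part, which is also the harmonic part of $A_x(\cdot,u_x)$.

An arrow $h:x\to y$ identifies $G_x$ with $G_y$ and $\nu_x$ with $\nu_y$ isometrically, and by Lemma \ref{lem:normal}(a) it identifies $A_x$ with $A_y$. By uniqueness it identifies $u_x$ with $u_y$, so $\xi$ is invariant. In a local trivialization of the source map and an isometric one of $\nu$, the equations \eqref{eq:kuranishi} are the fixed point equations of a continuous family of uniform contractions. So $u_x$ and $\xi(x)$ depend continuously on $x$.

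Suppose now that $\xi(x)=0$, so that $\omega=\omega_x$ is coexact. Take orthonormal coordinates $v^j$ on $\nu_x$ and put $A=A_x$ and $\zeta=\d v-A$. Writing $\d_g$ for the differential along $G_x$, we have
$$\d\zeta=-\Big(\d_gA+\sum_jA^j\wedge\partial_{v^j}A\Big)-\sum_j\zeta^j\wedge\partial_{v^j}A.$$
The expression in parentheses vanishes, because $\ker\zeta$ is integrable. The graph of $u_x$ pulls $\zeta$ back to $-\omega$, and therefore
$$\d\omega=-\sum_j\omega^j\wedge\partial_{v^j}A(\cdot,u_x).$$
This gives $|\d\omega|\leq q\delta|\omega|$, and then \eqref{eq:hodge} gives $\|\omega\|_{L^2}\leq\frac12\|\omega\|_{L^2}$. So $\omega=0$, which means that the graph of $u_x$ is a leaf of the pullback of $\F'$. The map $e'_x$ sends this closed manifold to a leaf of $\F'$ by a local diffeomorphism, and that leaf is compact.
\end{proof}

We turn to the converse. Until the proof of Theorem \ref{thm:main}, assume that all the leaves have first Betti number one and that (iii) fails. Then $\HH$ is a line bundle, and the generators $\pm e$ of its lattice form a double cover $\hat M\to M$, possibly disconnected, with deck involution $\sigma$. We lift $\F$ to $\hat M$ and write $\hat B$ for the leaf space there. In a chart we have $H^1(L_0)^H=H^1(L_0/H)\neq0$, so $H$ acts trivially on $H^1(L_0)$ and the cover is trivial over the chart. In particular, \emph{$\sigma$ acts freely on $\hat B$}.

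The smooth invariant sections of $\HH\otimes\nu$ correspond to the {\bf odd} vector fields on $\hat B$, those with $\sigma_*X=-X$. By Lemma \ref{lem:sections} there is one without zeros. We need the following weak form of the Kupka--Smale theorem (cf.\ \cite{p}) in this setting.

\begin{lemma}\label{lem:generic}
There is a nowhere vanishing odd vector field on $\hat B$ with at most countably many closed orbits.
\end{lemma}

\begin{proof}
Let $X$ be odd and nowhere vanishing, and let $Y_1,Y_2,\dots$ be a $C^0$-dense sequence of odd vector fields. Choose $\eta_j>0$ with $\sum_j\eta_j\|Y_j\|_{C^j}<\min|X|$. For $a$ in the compact metrizable space $Q=\prod_j[-\eta_j,\eta_j]$, the field $X^a=X+\sum_ja_jY_j$ is smooth, odd and nowhere vanishing, and it depends continuously on $a$ in the $C^\infty$-topology. Let $\phi^a_s$ be its flow.

Fix a stratum $S$ of $\hat B$. Call a triple $(a,b,s)\in Q\times S\times\R_{>0}$ \emph{$k$-regular} if the derivatives of $\phi^a_s(b)$ with respect to $a_1,\dots,a_k$ span the tangent space of $S$. Call it \emph{degenerate} if $\phi^a_s(b)=b$ and the map $(b,s)\mapsto(b,\phi^a_s(b))$ is not transverse there to the diagonal of $S\times S$. The first condition is open and the second is closed. So the triples satisfying both form a countable union of compact sets, and so does their projection to $Q$. By the parametric transversality theorem, this projection meets each slice obtained by fixing $a_{k+1},a_{k+2},\dots$ in a set of measure zero. Hence it has empty interior and is meager. By Baire's theorem we can fix $a$ outside all these projections, for every $S$ and $k$.

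Let $\gamma\subset S$ be a closed orbit of $X^a$, with least period $s$, and let $b\in\gamma$. We claim that $(a,b,s)$ is $k$-regular for some $k$. The set $\sigma(\gamma)$ is also an orbit. It is disjoint from $\gamma$, for otherwise $\sigma$ would reverse the circle $\gamma$ and have a fixed point. The derivative of $\phi^a_s(b)$ in the direction of an odd field $Y$ is
$$I(Y)=\int_0^s\d\phi^a_{s-t}\big(Y(\phi^a_t(b))\big)\,\d t\ \in T_bS.$$
Take a vector $w$ tangent to $S$ at $\phi^a_{s/2}(b)$ and a chart centered at that point. Let $Y_0$ be the constant field $w$ times a radial bump function, and put $Y=Y_0-\sigma_*Y_0$. If the support is small then $\sigma_*Y_0$ vanishes on $\gamma$, and as it shrinks a suitable multiple of $I(Y)$ tends to $\d\phi^a_{s/2}(w)$. So the linear map $I$ is onto. Being $C^0$-continuous, it is onto already on the span of finitely many $Y_j$, as claimed.

By the choice of $a$, the triple $(a,b,s)$ is not degenerate. The non-degenerate solutions $(b,s)$ of $\phi^a_s(b)=b$ form a $1$-dimensional submanifold of $S\times\R_{>0}$, and the circle $\gamma\times s$ is one of its components. There are only countably many of these.
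\end{proof}

The deformation below is a global form of the example of Langevin--Rosenberg \cite{lr2} on $L\times\Ss^1$, whose local version appears in \cite[\S3]{dhf}.

\begin{proposition}\label{prop:deformation}
There is a smooth family of foliations $\F_\eps$ on $M$, defined for small $\eps$ and with $\F_0=\F$, such that $\F_\eps$ has no compact leaf for all but countably many $\eps$.
\end{proposition}

\begin{proof}
We work on $\hat M$. Lift the field of Lemma \ref{lem:generic} to a vector field $X$ on $\hat M$ orthogonal to the leaves. Its flow preserves $\F$, and $\sigma_*X=-X$. So $D=T\F\oplus\R X$ is an integrable distribution. The section $\tau$ of $D^*$ given by $\tau|_{T\F}=0$ and $\tau(X)=1$ is closed along $D$, and $\sigma^*\tau=-\tau$.

Each chart of $\hat M$ has a preferred generator $e\in H^1(L_0)$, which we represent by an $H$-invariant closed form. Gluing with a basic partition of unity, we get a leafwise closed form $\theta$ whose class is $e$ on every slice of every chart. In particular, $\theta$ is not exact on any leaf. Replacing it by $\frac12(\theta-\sigma^*\theta)$ we may assume that $\sigma^*\theta=-\theta$.

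Since the class of $\theta$ is the same on all the slices of a chart, the Lie derivative $\mathcal L_X\theta$ is exact on each of them. We integrate it from a base point of $L_0$, average over $H$, glue with a basic partition of unity, and average over $\sigma$. This gives a smooth $\sigma$-invariant function $f$ whose leafwise differential is $\mathcal L_X\theta$. Extend $\theta$ to $D$ by setting $\theta(X)=f$. Then $\sigma^*\theta=-\theta$ still holds, and $\theta$ is closed along $D$, because for $v\in T\F$ we have
$$\d\theta(X,v)=(\mathcal L_X\theta)(v)-\d f(v)=0.$$
For $|\eps|\max|f|<1$ the form $\tau_\eps=\tau-\eps\theta$ is closed along $D$ and positive on $X$. Its kernel in $D$ is therefore a foliation $\F_\eps$. It is $\sigma$-invariant, so it descends to $M$, and it suffices to rule out compact leaves on $\hat M$.

We use the following elementary fact. Let $\alpha$ be a closed $1$-form on a connected manifold $N$, let $\psi_s$ be the flow of a complete vector field on which $\alpha$ equals $1$, and let $L'$ be a compact leaf of $\ker\alpha$. The flow permutes the leaves transitively, and the period group of $\alpha$ is $\{s:\psi_s(L')=L'\}$, which is discrete. So either $\alpha$ is exact and $N\cong L'\times\R$, or its period group is infinite cyclic and $N$ is compact.

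Suppose that $\eps\neq0$ and that $\F_\eps$ has a compact leaf. Let $N$ be the leaf of $D$ containing it, and let $L\subset N$ be a leaf of $\F$. The form $\tau_\eps$ is not exact on $N$, since it restricts to $-\eps\theta$ on $L$. Applying the fact to $\tau_\eps$ and $X/(1-\eps f)$, we see that $N$ is compact and that the periods of $\tau_\eps$ on $N$ form a cyclic group. Applying it now to $\tau$ and $X$, we see that $N$ is the preimage of a closed orbit in $\hat B$, and that $N$ contains a loop $\beta$ with $\int_\beta\tau\neq0$. Choose also a loop $\beta'$ in $L$ with $\int_{\beta'}\theta\neq0$. Both loops can be chosen in terms of $N$ alone. The periods of $\tau_\eps$ over them are commensurable, so
$$\frac1\eps\int_\beta\tau\ \in\ \int_\beta\theta+\Q\int_{\beta'}\theta.$$
This leaves countably many values of $\eps$ for each closed orbit, and there are at most countably many closed orbits.
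\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (iii), with no hypothesis on the Betti numbers. By Lemma \ref{lem:sections} every continuous invariant section of $\HH\otimes\nu$ has a zero, so Proposition \ref{prop:section} gives (i). Clearly (i) implies (ii). Finally, if the leaves have first Betti number one and (iii) fails, then by Proposition \ref{prop:deformation} the foliation $\F$ is a $C^\infty$-limit of foliations without compact leaves, so (ii) fails.
\end{proof}

\section{The numerical criteria}

We now make condition (iii) explicit in two cases. When the leaves have first Betti number one we can speak simply of {\bf stable} foliations, by Theorem \ref{thm:main}.

If the line bundle $\HH$ is trivial, then (iii) says that every vector field on $B$ has a zero. For orbifolds whose singular set has codimension at least two, this condition was expressed through Euler characteristics by Farsi--Seaton \cite{fs}. Our leaf spaces may have mirrors, so we include the argument.

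\begin{proposition}\label{prop:strata}
Suppose that the leaves of $\F$ have first Betti number one and that $\HH$ is trivial. Then $\F$ is stable if and only if $\chi(\overline S)\neq0$ for some stratum $S$ of $B$.
\end{proposition}

\begin{proof}
The closure $\overline S$ is a cone in each chart. So it is a compact Euclidean neighborhood retract, and the Lefschetz--Hopf theorem applies to it \cite{d}. Let $X$ be a vector field on $B$ whose zeros in $\overline S$ all lie in $S$ and are non-degenerate zeros of $X|_S$. In a chart centered at a point where $X\neq0$, the $H$-invariant function $\langle\cdot,X(0)\rangle$ increases along the flow near the center. Hence, for small positive times, the fixed points of the flow on $\overline S$ are just the zeros, and
\begin{equation}\label{eq:index}
\sum_{b\in S,\ X(b)=0}{\rm ind}_b(X|_S)=(-1)^{\dim S}\chi(\overline S).
\end{equation}
In particular, if $B$ has a nowhere vanishing vector field then $\chi(\overline S)=0$ for all $S$.

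Conversely, assume that all these numbers vanish, so that no stratum is a point. List the strata in non-increasing order of the size of their holonomy. Suppose that $X$ has no zeros on the union $B'$ of the strata preceding $S$. This union is closed and contains the frontier of $S$, so the zeros of $X|_S$ form a compact set. Any compactly supported vector field on $S$ extends to one on $B$ that vanishes on $B'$: extend it constantly along $(T^H)^\perp$ in small charts centered on $S$, and glue. We are thus free to modify $X|_S$ on compact sets. We first make its zeros non-degenerate. Their indices add up to zero by \eqref{eq:index}, and $S$ is connected, so Hopf's theorem lets us remove them. By induction we get a nowhere vanishing vector field on $B$. The result now follows from Lemma \ref{lem:sections} and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flows}]
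The orbits form a compact Hausdorff foliation whose holonomy groups are the isotropy groups, and $\HH$ is trivial because the orbits are oriented. By the principal orbit theorem, the principal orbits of a component $C$ form a connected dense subset of $C/\Ss^1$. So the spaces $C/\Ss^1$ are exactly the closures of the strata, and Proposition \ref{prop:strata} applies. In the unstable case, the line fields of Proposition \ref{prop:deformation} are spanned by vector fields converging smoothly to $Z$.
\end{proof}

For fibrations we can allow any monodromy. In even codimension the sufficiency below is the theorem of Bonatti--Haefliger \cite{bh}. In odd codimension the Euler characteristic of the base vanishes, and a mod $2$ invariant takes its place.

\begin{proposition}\label{prop:fibrations}
Let $\F$ be given by a fibration $M\to B$ whose connected fiber has first Betti number one. Let $w\in H^1(B,\Z_2)$ be the sign of the monodromy on the first cohomology of the fiber, and let $\Sigma\subset B$ be a closed hypersurface dual to $w$. Then $\F$ is stable if and only if either $q$ is even and $\chi(B)\neq0$, or $q$ is odd and $\chi(\Sigma)$ is odd.
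\end{proposition}

\begin{proof}
Let $\ell\to B$ be the line bundle with $w_1(\ell)=w$. By Lemma \ref{lem:sections} and Theorem \ref{thm:main}, $\F$ is stable exactly when $E=\ell\otimes TB$ has no nowhere vanishing section. As $E$ has rank $q=\dim B$, the only obstruction is its twisted Euler class. Note that $w_1(E)=w_1(B)+qw$.

If $qw=0$ then the obstruction is an integer. It equals $\pm\chi(B)$, as we see on the double cover that trivializes $\ell$. This settles the case of even $q$. If $q$ is odd and $w=0$ then the obstruction vanishes, and $\chi(\Sigma)$ is even because $\Sigma$ bounds.

If $q$ is odd and $w\neq0$ then the obstruction lies in $\Z_2$ and equals $w_q(E)=\sum_{i\geq0}w^iw_{q-i}(B)$. The term with $i=0$ vanishes, since $\chi(B)=0$. The normal bundle of $\Sigma$ is $\ell|_\Sigma$, so the sum of the other terms evaluates on $B$ as $w_{q-1}(\Sigma)$ does on $\Sigma$, giving $\chi(\Sigma)$ mod $2$.
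\end{proof}

For instance, a circle bundle over $\RP^{2k+1}$ whose fibers cannot be coherently oriented is stable. For $k=0$ this agrees with Kneser's theorem that every foliation of the Klein bottle by curves has a compact leaf \cite{kn}.

We finish with three examples outside the hypothesis on Betti numbers. In the first, Theorem \ref{thm:main} proves stability although no single leaf satisfies Stowe's condition.

\begin{example}
Let $H=\Z_2\times\Z_2$ act freely on $\T^3$ with quotient the Hantzsche--Wendt manifold, so that $H^1(\T^3)$ is the sum of the three non-trivial characters. Let $\ell_1,\ell_2$ be the pullbacks to $\T^2$ of the M\"obius bundles of its two factors. Let $W$ be the sphere bundle of $\ell_1\oplus\ell_2\oplus\R$, with $H$ acting by signs on $\ell_1$ and $\ell_2$. Foliate $(\T^3\times W)/H$ by the images of the tori. Every leaf has $H^1(L,\nu)\neq0$. However, over either of the two fixed tori of $W$, the invariant part of $H^1(\T^3)\otimes TW$ is $\ell_1\oplus\ell_2$, which has $w_2\neq0$. So (iii) holds and the foliation is $C^1$-stable.
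\end{example}

\begin{example}\label{ex:torus}
The fibration $\T^2\times\Ss^2\to\Ss^2$ violates (iii), since $\Ss^2$ has two vector fields without common zeros. It is nevertheless $C^1$-stable, because commuting diffeomorphisms of $\Ss^2$ that are $C^1$-close to the identity have a common fixed point \cite{b}.
\end{example}

The last example shows that in Theorem \ref{thm:main} it is not enough to impose the hypothesis on the generic leaf.

\begin{example}\label{ex:reversible}
Let $H=\Z_2\times\Z_3$ act on $(\R/\Z)\times\Ss^2$ by the reflection $\sigma(s,y)=(-s,y)$ and a rotation $\rho$ of the sphere. Let $W$ be the equivariant connected sum with six copies of $\T^3$ along a free orbit. The manifold $(\RP^3\#\RP^3)\times(\Ss^3/\Z_3)$ has fundamental group $\Gamma=(\Z_2*\Z_2)\times\Z_3$, with generators $a,b,c$. Let $\F$ be the suspension of the action on $W$ given by $a,b\mapsto\sigma$ and $c\mapsto\rho$. Its generic leaf is $\Ss^1\times\Ss^2\times\Ss^3$, which has first Betti number one.

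Here $\sigma$ acts by $-1$ on $H^1(L_0)$ and $\rho$ acts trivially. So the invariant sections of $\HH\otimes\nu$ are the vector fields on $W$ with $\sigma_*X=-X$ and $\rho_*X=X$. The field $\partial_s$ extends without zeros over one of the punctured tori, which has the Euler characteristic of a ball, and then over the other five by symmetry. Hence (iii) fails.

We claim that $\F$ is $C^1$-stable. A nearby foliation is the suspension of a nearby action of $\Gamma$. As $C^1$-close actions of a finite group are conjugate by a diffeomorphism close to the identity \cite{gk}, we may assume that $a$ and $c$ still act as $\sigma$ and $\rho$. Suppose that there is no compact leaf. Then $\varphi=ab$, which generates a subgroup of finite index, has no periodic point. It is close to the identity, commutes with $\rho$, and satisfies $\sigma\varphi\sigma=\varphi^{-1}$. If both $x$ and $\varphi^n(x)$ are fixed by $\sigma$ then $\varphi^{2n}(x)=x$. So the sphere $s=0$ is disjoint from its image under $\varphi^n$ for all $n\neq0$.

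Let $\tilde W$ be the cyclic cover on which $s$ is real valued. Let $W_0\subset W_1$ be the parts of $\tilde W$ lying to the left of the spheres $s=0$ and $s=1$, and let $\tilde\varphi$ be the lift of $\varphi$ close to the identity. It preserves a line of $\rho$-fixed points and has no fixed point on it. Replacing $\varphi$ by its inverse if needed, its orbits on this line tend to $+\infty$. So for large $n$ the sphere $\tilde\varphi^n(\partial W_0)$ has a point outside $W_1$. It misses $\partial W_1$, and therefore it misses $W_1$. The connected set $W_1$ meets $\tilde\varphi^n(W_0)$, since $\tilde\varphi^n$ moves points a bounded distance, and so $W_1\subset\tilde\varphi^n(W_0)$. But $\tilde\varphi$ is homotopic to the identity, so the image of $H_1(W_1)$ in $H_1(\tilde W)$ is contained in that of $H_1(W_0)$. This is impossible, because six of the tori lie between the two spheres.
\end{example}

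\end{document}
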